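\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Two-sided bounds for the Kohn Laplacian on Reinhardt hypersurfaces]{Sharp two-sided bounds for the first positive eigenvalue of the Kohn Laplacian on Reinhardt real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dall'Ara and Son bounded the first positive eigenvalue $\lambda_1$ of the Kohn Laplacian on a strictly pseudoconvex Reinhardt hypersurface in $\C^2$ in terms of the $L^2$-norm of the curvature of its closed generating curve. We show that the values of $\lambda_1$ over all generating curves of length $\ell$ fill exactly the interval $(2/(\pi\ell),\pi/\ell]$. More precisely, we prove a sharp lower bound in terms of the diameter of the curve, and an upper bound in terms of its length and area which is attained by circles and is asymptotically attained at every regular polygon. We also double the Lichnerowicz-type lower bound for these hypersurfaces, and we show that the bound by the average Webster curvature does not require the curve to be closed. In $\C^n$ we prove a sharp upper bound in terms of the mean width, and show that it has no lower counterpart when $n\geq3$.
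\end{abstract}

\maketitle

\section{Introduction}

On a compact strictly pseudoconvex real hypersurface $M\subset\C^n$, each pseudohermitian structure $\theta$ determines a Kohn Laplacian $\Box_b=\bar\partial_b^*\bar\partial_b$ on functions. Its kernel is infinite dimensional, and the rest of its spectrum is a sequence of eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$, counted with multiplicity and tending to infinity (see \cite{Kohn,LSW}). For $n=2$, the Lichnerowicz-type estimate of Chanillo, Chiu and Yang \cite{CCY}, combined with a theorem of Takeuchi \cite{Tak}, gives $\lambda_1\geq\frac12\min R$, where $R$ is the Webster scalar curvature. Equality characterizes the sphere \cite{CY}; see \cite{LSW} for higher dimensions. Extrinsic upper bounds, again sharp on the sphere, were proved in \cite{LLS}.

\medskip

This paper is concerned with Reinhardt hypersurfaces, that is, those preserved by the standard action of the torus $\T^n=(\R/2\pi\Z)^n$. All hypersurfaces are assumed smooth, compact, connected and strictly pseudoconvex. Away from the coordinate hyperplanes we write $z_j=e^{x_j+iy_j}$. Then $M$ is given by $x\in\Sigma$, where $\Sigma\subset\R^n$ bounds a convex set and has positive principal curvatures. Let $\nu$ be its outer unit normal.

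\begin{defn}
We call $\Sigma$ the generating hypersurface of $M$ (the generating curve, if $n=2$). It is closed when $M$ does not meet the coordinate hyperplanes. The normalized pseudohermitian structure of $M$ is $\theta=\sum_j\nu_j\,dy_j$.
\end{defn}

We always use this structure. For $n=2$ it is the one considered by Burns and Epstein \cite{BE} and by Dall'Ara and Son \cite{DS}. The main theorem of \cite{DS} states that, for a closed generating curve with curvature $\kappa$,
\begin{equation}\label{e:DS}
\lambda_1\leq\frac1{4\pi}\int_\Sigma\kappa^2\,ds=\overline R,
\end{equation}
with equality exactly for circles. Here $\overline R$ is the average of $R$ with respect to $\theta\wedge d\theta$.

On torus-invariant functions $2\Box_b$ acts as $-\kappa^{-1}d^2/ds^2$. Kwong and Wei \cite{KW} bounded the first positive eigenvalue of this operator by means of weighted Alexandrov--Fenchel inequalities. If $\ell$ is the length of $\Sigma$ and $A$ the enclosed area, the planar inequality $\int_\Sigma\kappa|x|^2ds\geq\ell^2/\pi-2A$ gives
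\begin{equation}\label{e:KW}
\lambda_1\leq\frac\pi\ell\Big(2-\frac{4\pi A}{\ell^2}\Big)^{-1}.
\end{equation}
We regard \eqref{e:KW} as known. It implies \eqref{e:DS}, because $4\pi A\leq\ell^2$ and $\ell\int\kappa^2ds\geq4\pi^2$.

Our main result strengthens both estimates and complements them with a lower bound of the same order.

\begin{thm}\label{thm:1}
Let $M\subset\C^2$ be a Reinhardt hypersurface whose generating curve is closed, has length $\ell$ and diameter $D$, and encloses area $A$. Define $\alpha\in[0,\pi/2)$ by $\alpha\cot\alpha=4\pi A/\ell^2$. Then
\begin{equation}\label{e:main}
\frac1{\pi D}<\lambda_1\leq\frac\pi\ell\Big(\frac{\sin\alpha}{\alpha}\Big)^2 .
\end{equation}
Moreover:
\begin{enumerate}
\item Equality holds on the right if and only if the curve is a circle.
\item For each integer $N\geq2$ there is a sequence of such hypersurfaces along which $\alpha\to\pi/N$ and the ratio of $\lambda_1$ to its upper bound tends to $1$.
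\item For each $\ell>0$, the set of values of $\lambda_1$ over all closed generating curves of length $\ell$ is the interval $\big(\frac2{\pi\ell},\frac\pi\ell\big]$. Since $D\leq\ell/2$, the constant $1/\pi$ in \eqref{e:main} is therefore optimal.
\end{enumerate}
\end{thm}

At $\alpha=0$ the functions $\alpha\cot\alpha$ and $\sin\alpha/\alpha$ are given the value $1$. For $\alpha>0$ we have $\alpha^2/\sin^2\alpha>2-\alpha\cot\alpha$, by \eqref{e:deriv} below with $c=1$. So the upper bound in \eqref{e:main} is strictly smaller than \eqref{e:KW} for every curve other than a circle. It always lies within a factor $\pi^2/2$ of $\lambda_1$, whereas the right-hand side of \eqref{e:DS} is unbounded among curves of a given length. We make no claim of optimality for the values of $\alpha$ not covered by (1) and (2).

The second theorem removes the closedness hypothesis from the inequality $\lambda_1\leq\overline R$. It also addresses the observation in \cite{DS} that the bound $\frac12\min R$ is not sharp for closed generating curves.

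\begin{thm}\label{thm:2}
Let $M\subset\C^2$ be a Reinhardt hypersurface.
\begin{enumerate}
\item Whether or not its generating curve is closed, $\theta$ extends smoothly to $M$ and $\lambda_1\leq\overline R$.
\item If the generating curve is closed, then $\lambda_1\geq\min R$.
\end{enumerate}
In each inequality, equality holds if and only if the generating curve is a circle.
\end{thm}

In higher dimensions the role of the length is played by the mean width $b$ of $\Sigma$, which equals $\ell/\pi$ when $n=2$.

\begin{thm}\label{thm:3}
Let $M\subset\C^n$, $n\geq2$, be a Reinhardt hypersurface whose generating hypersurface is closed and has mean width $b$. Then
\begin{equation}\label{e:high}
\frac1n\sum_{j=1}^n\frac1{\lambda_j}\geq\frac b{n-1},\qquad\text{and hence}\qquad\lambda_1\leq\frac{n-1}b .
\end{equation}
In either inequality, equality holds if and only if $\Sigma$ is a round sphere. If $n\geq3$, the infimum of $\lambda_1$ for any fixed value of $b$ is zero.
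\end{thm}

As in \cite{DS}, we begin by separating the Fourier modes of the torus action. Upper bounds need only the invariant mode, and for \eqref{e:main} the main point is a geometric inequality that is saturated by all regular polygons. Lower bounds must hold for all modes at once. In the Gauss map parametrization, the operators attached to different modes differ only by a conformal vector field on the sphere. This leads to the equality cases and to Theorem~\ref{thm:2}(2). The diameter bound comes from a Riccati equation, which locates a long arc of the curve that is nearly orthogonal to the frequency.

\section{The Kohn Laplacian and the Gauss map}

Until Section~\ref{s:open} we assume that $\Sigma$ is closed. We parametrize it by the inverse $x=x(\nu)$ of the Gauss map, so that $M\simeq S^{n-1}\times\T^n$, and use the following notation:
\begin{itemize}
\item $\nabla$, $\dv$ and $\Delta$ refer to the unit sphere $S^{n-1}$, $\sigma$ is its uniform probability measure, and $(\cdot,\cdot)$ is the scalar product of $L^2(\sigma)$;
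\item $W=(dx)^{-1}$ is the Weingarten map, a positive symmetric endomorphism of $\nu^\perp$, so that
\begin{equation}\label{e:Wx}
W\nabla x_j=\nabla\nu_j\qquad(1\leq j\leq n);
\end{equation}
\item $h=x\cdot\nu$ is the support function, and $r=\int h\,d\sigma=b/2$.
\end{itemize}
As in \cite{DS}, the Levi form is $-i\,d\theta(Z,\bar Z')$. The quadratic form of $\Box_b$ is the integral of $\sum_j|\bar Z_ju|^2$ against $\theta\wedge(d\theta)^{n-1}$, where $\{Z_j\}$ is a unitary frame of $T^{1,0}M$.

\begin{prop}\label{prop:modes}
For $m\in\Z^n$ and $w\in C^\infty(S^{n-1})$ we have $\Box_b(z^mw)=\frac12z^mL_mw$, where
\begin{equation}\label{e:Lm}
L_mw=-e^{-2m\cdot x}\dv\big(e^{2m\cdot x}W\nabla w\big)=-\dv(W\nabla w)-2m\cdot\nabla w .
\end{equation}
\end{prop}

\begin{proof}
The space $T^{1,0}M$ consists of the vectors $Z_X=X\cdot(\partial_x-i\partial_y)$ with $X$ in the complexification of $\nu^\perp$. Since $d\theta=\sum d\nu_j\wedge dy_j$, we have $-i\,d\theta(Z_X,\bar Z_Y)=2\,WX\cdot Y$ for real $X,Y$, and the volume form is a constant multiple of $d\sigma\,dy$. If $X_j$ are orthonormal principal directions, with principal curvatures $\kappa_j$, then the vectors $Z_j=(2\kappa_j)^{-1/2}Z_{X_j}$ form a unitary frame. As $z^m$ is holomorphic, $\bar Z_j(z^mw)=(\kappa_j/2)^{1/2}z^m\,X_j\cdot\nabla w$. Hence
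\[
\sum_j|\bar Z_j(z^mw)|^2=\tfrac12e^{2m\cdot x}\,W\nabla w\cdot\nabla\bar w .
\]
The operator $\Box_b$ commutes with the torus action, so integration by parts gives the first expression for $L_m$. The second follows from \eqref{e:Wx}.
\end{proof}

Formula \eqref{e:Lm} makes sense for all $m\in\R^n$. The operator $L_m$ is elliptic, has real coefficients, and is self-adjoint in $L^2(e^{2m\cdot x}\sigma)$. Its kernel consists of the constants, and its first positive eigenvalue is
\begin{equation}\label{e:Ray}
\mu(m)=\min_{w\neq\mathrm{const}}\frac{\int W\nabla w\cdot\nabla w\;e^{2m\cdot x}d\sigma}{\min_{c\in\R}\int(w-c)^2e^{2m\cdot x}d\sigma}.
\end{equation}
Multiplying the eigenfunctions of $L_m$ by $z^m$, for all $m\in\Z^n$, yields a complete orthogonal system in $L^2(M)$. Therefore
\begin{equation}\label{e:min}
\lambda_1=\tfrac12\min_{m\in\Z^n}\mu(m).
\end{equation}
Under dilations, $\mu_{c\Sigma}(m)=c^{-1}\mu_\Sigma(cm)$. Translations of $\Sigma$ leave $L_m$ unchanged.

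When $n=2$ we write $\nu=(\cos\phi,\sin\phi)$. Primes denote derivatives in $\phi$, and the subscript $s$ denotes derivatives in arc length, so that $d\phi=\kappa\,ds$. We recall that
\begin{equation}\label{e:plane}
h+h''=\frac1\kappa,\qquad|x|^2=h^2+h'^2,\qquad r=\frac\ell{2\pi},\qquad\int(h^2-h'^2)\,d\sigma=\frac A\pi .
\end{equation}
The formula $R=\kappa/2-(\log\kappa)_{ss}/(2\kappa)$ of \cite{BE,DS} becomes
\begin{equation}\label{e:R}
R=\tfrac12(\kappa-\kappa'').
\end{equation}

\section{The upper bounds for $\lambda_1$}\label{s:upper}

In this section we translate $\Sigma$ so that $\int x\,d\sigma=0$. The origin then lies inside $\Sigma$, so $h>0$. The coordinates $x_1,\dots,x_n$, viewed as functions on $M$, are orthogonal to $\ker\Box_b$. We use them as test functions, as is customary in Reilly-type estimates. Put
\[
G_{ij}=(x_i,x_j),\qquad E_{ij}=\int W\nabla x_i\cdot\nabla x_j\,d\sigma .
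\]
Both matrices are positive definite. By \eqref{e:Wx}, $L_0x_i=(n-1)\nu_i$, whence
\begin{equation}\label{e:E}
E_{ij}=(n-1)(\nu_i,x_j),\qquad\tr E=(n-1)r .
\end{equation}

\begin{prop}\label{prop:high}
The inequalities \eqref{e:high} hold. If either is an equality, then $\Sigma$ is a round sphere.
\end{prop}

\begin{proof}
By the min-max principle, the $j$-th eigenvalue of $G^{-1}E$ is at least $2\lambda_j$. The functions $\sqrt n\,\nu_i$ are orthonormal in $L^2(\sigma)$. Bessel's inequality for the functions $\xi\cdot x$, $\xi\in\R^n$, together with \eqref{e:E}, gives $G\geq n(n-1)^{-2}E^2$. Thus
\[
\sum_{j=1}^n\frac1{2\lambda_j}\geq\tr(E^{-1}G)\geq\frac n{(n-1)^2}\tr E=\frac{nr}{n-1}.
\]
Equality in the second inequality of \eqref{e:high} forces equality in the first. In that case Bessel's inequality is an equality for every $\xi$, so $x=S\nu$ for a constant matrix $S$. Since $dx$ preserves $\nu^\perp$, the matrix $S$ preserves every hyperplane, and so it is scalar.
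\end{proof}

In the plane we can say more, thanks to the following lemma. It is in the spirit of Favard's extremal problems for area, perimeter and circumradius \cite{Fav}, with a quadratic mean of $|x|$ in place of the circumradius.

\begin{lem}\label{lem:geom}
If $n=2$ and $\alpha$ is as in Theorem~\ref{thm:1}, then
\[
\int|x|^2\,d\sigma\geq r^2\frac{\alpha^2}{\sin^2\alpha}.
\]
\end{lem}

\begin{proof}
The case $\alpha=0$ follows from $|x|\geq h$, so let $\alpha>0$. For $0<t\leq\pi/2$ put
\[
C(t)=\frac{2t(1-t\cot t)}{t-\sin t\cos t}.
\]
The function $(1-t\cot t)/t^2$ is a power series in $t^2$ with positive coefficients, while $(t-\sin t\cos t)/t^3=2\int_0^1t^{-2}\sin^2(ut)\,du$ is decreasing. So $C$ is strictly increasing, and $C(0+)=1$. For any constant $c$,
\begin{equation}\label{e:deriv}
\frac d{dt}\Big(\frac{t^2}{\sin^2t}+c\,t\cot t\Big)=\frac{t-\sin t\cos t}{\sin^2t}\,\big(C(t)-c\big).
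\end{equation}
Choosing $c=C(\alpha)>1$, we obtain
\begin{equation}\label{e:beta}
\frac{t^2}{\sin^2t}+c\,t\cot t\ \geq\ \beta:=\frac{\alpha^2}{\sin^2\alpha}+c\,\alpha\cot\alpha\qquad(0\leq t\leq\pi/2).
\end{equation}
Taking $t=0$ shows that $0<\beta\leq1+c$. Hence the polynomial
\[
q(u)=(1+c)u^2-2\beta ru+\beta r^2=(1+c-\beta)u^2+\beta(u-r)^2
\]
is nonnegative. We claim that
\begin{equation}\label{e:claim}
\int_0^{2\pi}\big(q(h)-(c-1)h'^2\big)\,d\phi\geq0 .
\end{equation}
The integrand is nonnegative where $h'=0$, so it suffices to treat each component $J$ of $\{h'\neq0\}$. Write $\sup_Jh=H$ and $\inf_Jh=H\cos t$, with $0<t<\pi/2$. By \eqref{e:plane}, $(h^2+h'^2)'=2h'/\kappa$ has the sign of $h'$. As $h'$ vanishes at the ends of $J$, it follows that $|h'|\leq\sqrt{H^2-h^2}$ on $J$. Now
\[
\int_J\big(q(h)-(c-1)h'^2\big)d\phi=\int_{H\cos t}^H\Big(\frac{q(h)}{|h'|}-(c-1)|h'|\Big)dh,
\]
and the last integrand is decreasing in $|h'|$. Replace $|h'|$ by $\sqrt{H^2-h^2}$, substitute $h=H\cos\tau$, and set $p=H\sin t/t$. The integral is then at least
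\[
\int_0^t\big(q(H\cos\tau)-(c-1)H^2\sin^2\tau\big)d\tau
=t\Big[p^2\Big(\frac{t^2}{\sin^2t}+c\,t\cot t\Big)-2\beta rp+\beta r^2\Big].
\]
By \eqref{e:beta} this is at least $t\beta(p-r)^2\geq0$, which proves \eqref{e:claim}.

In view of \eqref{e:plane}, the claim reads $\int|x|^2d\sigma+cA/\pi\geq\beta r^2$. Since $A/\pi=r^2\alpha\cot\alpha$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
The upper bound in \eqref{e:main} holds. If it is attained, then $\Sigma$ is a circle.
\end{prop}

\begin{proof}
We have $2\lambda_1G_{ii}\leq\mu(0)G_{ii}\leq E_{ii}$ for $i=1,2$. Adding, and using \eqref{e:E} and Lemma~\ref{lem:geom}, we get $2\lambda_1r^2\alpha^2/\sin^2\alpha\leq r$, as required. If equality holds, both $x_i$ are minimizers in \eqref{e:Ray} for $m=0$. Then $\nu=L_0x=\mu(0)x$, so $|x|$ is constant.
\end{proof}

\section{Equality case and the Lichnerowicz-type bound}\label{s:equal}

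Let $P$ be the operator on $S^{n-1}$ that multiplies spherical harmonics of degree $k$ by
\[
p_k=k(k+1)\cdots(k+n-2).
\]
This is the conformally covariant operator of critical order. The next lemma is the infinitesimal form of the well-known conformal invariance of $(w,Pw)$ (see \cite{Bra}). We include a direct proof.

\begin{lem}\label{lem:conf}
For real $w\in C^\infty(S^{n-1})$ and $m\in\R^n$, we have $(m\cdot\nabla w,Pw)=0$.
\end{lem}

\begin{proof}
Let $\xi=m\cdot\nu$, so that $2m\cdot\nabla w=\Delta(\xi w)-\xi\Delta w+(n-1)\xi w$. Expand $w=\sum w_k$, where $-\Delta w_k=k(k+n-2)w_k$. The product $(\xi w_k,w_j)$ vanishes unless $|j-k|=1$, and hence so does $(m\cdot\nabla w_k,w_j)$. With $c_k=(\xi w_k,w_{k+1})$ we find
\[
(m\cdot\nabla w_k,w_{k+1})=-kc_k,\qquad(m\cdot\nabla w_{k+1},w_k)=(k+n-1)c_k .
\]
Since $kp_{k+1}=(k+n-1)p_k$, the terms of $(m\cdot\nabla w,Pw)$ cancel in pairs.
\end{proof}

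Consequently, a real eigenfunction $w$ of $L_m$ with eigenvalue $\mu>0$ satisfies
\begin{equation}\label{e:key}
\mu\,(w,Pw)=(L_0w,Pw),\qquad(w,Pw)>0,
\end{equation}
an identity in which $m$ no longer appears.

If $\Sigma$ is a sphere of radius $r$, then $L_0=-\Delta/r$, and \eqref{e:key} gives $\mu(m)\geq(n-1)/r$ for every $m$. The functions $\nu_1,\dots,\nu_n$ are eigenfunctions of $L_0$ with eigenvalue $(n-1)/r$. Hence
\begin{equation}\label{e:sphere}
\lambda_1=\dots=\lambda_n=\frac{n-1}{2r}=\frac{n-1}b .
\end{equation}
This settles the equality cases in Theorems~\ref{thm:1} and~\ref{thm:3}.

\medskip
\noindent\textit{Remark:} For $n=2$, the value of $\lambda_1$ in \eqref{e:sphere} was found in \cite{DS} by truncating a tridiagonal matrix attached to the Whittaker--Hill equation. In general, the bound on $\mu(m)$ just used is a Poincar\'e inequality for the measures $e^{2rm\cdot\nu}\sigma$. Their spectral gap has been studied in probability (see, e.g., \cite{LMZ}), and it serves here only as a tool.
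\medskip

To use \eqref{e:key} for an arbitrary closed curve, we need a positivity property.

\begin{lem}\label{lem:matrix}
The matrix $Q_{jk}=\dfrac{|j|+|k|}{1+(j-k)^2}$, indexed by $j,k\in\Z\setminus\{0\}$, satisfies $Q\geq\frac15I$ on rapidly decreasing sequences.
\end{lem}

\begin{proof}
It suffices to consider finitely supported sequences. Write $|j|+|k|=2B_{jk}+|j-k|$, where $B_{jk}=\min(|j|,|k|)$ if $jk>0$ and $B_{jk}=0$ otherwise. Then
\[
\sum_{j,k}B_{jk}c_k\bar c_j=\sum_{l\geq1}\Big(\Big|\sum_{k\geq l}c_k\Big|^2+\Big|\sum_{k\leq-l}c_k\Big|^2\Big)\geq\frac14\sum_k|c_k|^2,
\]
because each $c_k$ is a difference of two consecutive tails.

A convex sequence $(u_l)_{l\geq0}$ tending to zero is a nonnegative combination of the Fej\'er sequences $(N-l)_+$. So the matrix $(u_{|j-k|})$ is positive semidefinite (P\'olya's criterion). We apply this to
\[
\tfrac45,\ \tfrac12,\ \tfrac15,\ \tfrac1{10},\ \dots\qquad\text{and}\qquad\tfrac35,\ \tfrac12,\ \tfrac25,\ \tfrac3{10},\ \dots,
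\]
whose terms for $l\geq1$ are $1/(1+l^2)$ and $l/(1+l^2)$ respectively. Both are convex: the first two second differences can be read off above, and both functions are convex on $[2,\infty)$. Let $U,V\geq0$ be the corresponding matrices. With $\circ$ denoting the entrywise product,
\[
Q=2B\circ U+\tfrac25B\circ I+V-\tfrac35I .
\]
The Schur product theorem gives $B\circ U\geq\frac14I\circ U=\frac15I$, and clearly $B\circ I\geq I$. Hence $Q\geq(\frac25+\frac25-\frac35)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
We may assume $\min R>0$. Let $w$ be as in \eqref{e:key} with $\mu=2\lambda_1$, and write $w'=\sum_{k\neq0}f_ke^{ik\phi}$. On the circle, $P$ multiplies $e^{ik\phi}$ by $|k|$. By \eqref{e:R}, the Fourier coefficients of $\kappa$ are $\hat\kappa_l=2\hat R_l/(1+l^2)$. The number $(L_0w,Pw)=(\kappa w',Pw')$ is real, so it equals
\[
\frac12\sum_{j,k}(|j|+|k|)\hat\kappa_{j-k}f_k\bar f_j=\int RF\,d\sigma,\qquad
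F(\phi):=\sum_{j,k}Q_{jk}\,f_ke^{ik\phi}\,\overline{f_je^{ij\phi}} .
\]
Lemma~\ref{lem:matrix} shows that $F>0$ everywhere. Moreover $\int F\,d\sigma=2(w',Pw')\geq2(w,Pw)$. Thus \eqref{e:key} gives $\lambda_1\geq\min R$, and the inequality is strict unless $R$ is constant. If $R$ is constant, then so is $\kappa$. In that case $\lambda_1=\kappa/2=R$ by \eqref{e:sphere}.
\end{proof}

By \eqref{e:R}, $\min R\leq\frac12\min\kappa$. We do not know whether $\lambda_1\geq\frac12\min\kappa$ always holds.

\section{The lower bound in terms of the diameter}

By \eqref{e:min}, the first inequality in \eqref{e:main} is a consequence of the next proposition.

\begin{prop}\label{prop:lower}
Let $n=2$. For every $m\in\R^2$ we have $\mu(m)D>2/\pi$, and
\begin{equation}\label{e:growth}
\mu(m)\geq\tfrac13\min\Big\{|m|,\sqrt{|m|\min\kappa}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Put $\mu=\mu(m)$, $a=|m|/\mu$ and $\kappa_0=\min\kappa$. Measure $\phi$ from the direction of $m$ (from any direction if $m=0$), and dilate the curve by the factor $\mu$. From now on $s$ and $\kappa$ refer to the dilated curve, and we must show that its diameter exceeds $2/\pi$. By \eqref{e:Lm}, a real eigenfunction $w$ satisfies
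\begin{equation}\label{e:w}
-w_{ss}+2a\sin\phi\;w_s=\kappa w .
\end{equation}
It changes sign, being orthogonal to the constants for a positive weight. Let $\xi$ be the coordinate in the direction $\phi=0$, so that $\xi_s=-\sin\phi$. Then $v=e^{a\xi}w$ solves
\begin{equation}\label{e:v}
v_{ss}+\Phi_s\,v=a^2\sin^2\phi\;v,\qquad\text{where }\Phi:=\phi+a\sin\phi .
\end{equation}

\emph{Case 1: $a\leq2$.} We use the classical argument of Lyapunov. On an arc $J$ of length $l$ between consecutive zeros of $v$, we have $v^2\leq\frac l4\int_Jv_s^2\,ds$. Also $\int_Jv_s^2\,ds\leq\int_Jv^2\,d\Phi$ by \eqref{e:v}. Hence $\int_J(1+a\cos\phi)_+d\phi\geq4/l$. There are at least two such arcs, and the whole curve has length $\mu\ell$, so
\[
\frac{16}{\mu\ell}\leq\int_0^{2\pi}(1+a\cos\phi)_+\,d\phi\leq\int_0^{2\pi}(1+2\cos\phi)_+\,d\phi=\frac{4\pi}3+2\sqrt3<8 .
\]
The second inequality holds because the integral is an even convex function of $a$. As $\ell\leq\pi D$, we get $\mu D>2/\pi$. Also $\mu\geq|m|/2$, which gives \eqref{e:growth}.

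\emph{Case 2: $a>2$.} We first locate a suitable arc. Represent a maximum point and a minimum point of $w$ by angles in $[-\pi,\pi]$. Between them lies a zero $\phi_0$ of $w$, necessarily simple. Let $\phi_1\leq\pi$ be the first critical point of $w$ after $\phi_0$. On $(\phi_0,\phi_1]$ the function $T=-w_s/w-\phi$ is smooth, and \eqref{e:w} gives
\begin{equation}\label{e:T}
T_s=(T+\phi)(T+\phi+2a\sin\phi).
\end{equation}
We have $T\to-\infty$ as $\phi\downarrow\phi_0$, and $T(\phi_1)=-\phi_1\geq-\pi$. Let $\phi_+\in(\phi_0,\phi_1]$ be the first point where $T=-\pi$.

Suppose that $\phi_+=\pi$. Then $T_s=0$ there, so $T+\pi=o(\pi-\phi)$ as $\phi\uparrow\pi$. By \eqref{e:T}, $T_s=(1-2a+o(1))(\pi-\phi)^2<0$ just before $\pi$. This contradicts $T<-\pi$ on $(\phi_0,\phi_+)$. Thus $\phi_+<\pi$, and the inequality $T_s(\phi_+)\geq0$ yields
\begin{equation}\label{e:phi+}
2a\sin\phi_+\leq\pi-\phi_+ .
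\end{equation}
Since $\sin\phi\geq\frac2\pi\min(\phi,\pi-\phi)$ on $[0,\pi]$, we deduce that
\[
\phi_+<\frac\pi2,\qquad\phi_+\leq\frac{\pi^2}{4a},\qquad\Phi(\phi_+)\leq\frac{\pi+\phi_+}2<\pi .
\]
The reflection $(s,\phi)\mapsto(-s,-\phi)$ preserves the form of \eqref{e:w}. It produces a point $\phi_-<\phi_0$ such that $-\phi_-$ obeys the same three bounds. In particular $[\phi_-,\phi_+]\subset(-\pi/2,\pi/2)$. On this interval $\Phi$ is increasing and $|\Phi|<\pi$.

Next we show that this arc is long. Let $s_0,s_\pm$ and $\Phi_0,\Phi_\pm$ be the values of $s$ and $\Phi$ at $\phi_0,\phi_\pm$. Since $v_s/v=-T-\Phi$, we have $v_s=(\pi-\Phi_+)v$ at $s_+$. Multiplying \eqref{e:v} by $v$ and integrating gives
\[
\int_{s_0}^{s_+}v_s^2\,ds<(\pi-\Phi_+)v(s_+)^2+\int_{s_0}^{s_+}v^2\,d\Phi .
\]
We insert $v(s)^2\leq(s-s_0)\int_{s_0}^{s_+}v_s^2$ on the right and obtain
\begin{equation}\label{e:one}
1<(\pi-\Phi_+)(s_+-s_0)+\int_{s_0}^{s_+}(s-s_0)\,d\Phi=\int_{s_0}^{s_+}(\pi-\Phi)\,ds .
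\end{equation}
On $(-\pi/2,\pi/2)$ we have
\[
\cos^2\phi\,\Big(\frac{\pi-\Phi}{\cos\phi}\Big)'=(\pi-\phi)\sin\phi-\cos\phi-a\leq\frac\pi2-a<0,
\]
because the middle expression has derivative $(\pi-\phi)\cos\phi>0$. Hence $\pi-\Phi\leq(\pi-\Phi_0)\cos\phi/\cos\phi_0$ on $[\phi_0,\phi_+]$. From \eqref{e:one} and its reflected version we get
\[
\int_{s_-}^{s_+}\cos\phi\,ds>\frac{\cos\phi_0}{\pi-\Phi_0}+\frac{\cos\phi_0}{\pi+\Phi_0}=\frac2\pi\cdot\frac{\cos\phi_0}{1-\Phi_0^2/\pi^2}.
\]
Now $|\Phi_0|\geq(1+4/\pi)|\phi_0|$ and $(1+4/\pi)^2>5>\pi^2/2$. Therefore $1-\Phi_0^2/\pi^2\leq1-\phi_0^2/2\leq\cos\phi_0$, and so
\[
\int_{s_-}^{s_+}\cos\phi\,ds>\frac2\pi .
\]
The left-hand side is a component of a chord of the dilated curve, whence $\mu D>2/\pi$.

Finally, the dilated curve has curvature at least $\kappa_0/\mu$, so
\[
\frac2\pi<s_+-s_-\leq\frac\mu{\kappa_0}\cdot\frac{\pi^2}{2a}=\frac{\pi^2\mu^2}{2|m|\kappa_0}.
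\]
This implies \eqref{e:growth}, since $4/\pi^3>1/9$.
\end{proof}

\section{Sharpness}

We begin with the upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:1}(2)]
Choose smooth positive $1/N$-periodic functions $\kappa_k$ on $\R/\Z$, with integral $2\pi$, such that $\kappa_k\,ds$ converges weakly to $\frac{2\pi}N\sum_{j=1}^N\delta_{j/N}$. The unit tangent of a curve with curvature $\kappa_k$ turns by $2\pi/N$ over each period. So this curve $\Sigma_k$ is closed and convex, of length $1$. Up to rigid motions, $\Sigma_k$ converges to a regular $N$-gon (a doubly covered segment if $N=2$), whose area is $\frac1{4N}\cot\frac\pi N$. Hence $\alpha\to\pi/N$.

Let $w_k$ be a real eigenfunction for $\mu_k=\mu_{\Sigma_k}(0)$, with $\int w_k^2\kappa_k\,ds=1$. Then $\int w_k\kappa_k\,ds=0$ and $\int(w_k)_s^2\,ds=\mu_k$, which is at most $2\pi$ by the proof of Proposition~\ref{prop:upper}. Passing to a subsequence, we may assume that $w_k$ converges uniformly. The values $u_j$ of the limit at the points $j/N$ satisfy $\sum u_j=0$ and $\sum u_j^2=N/(2\pi)$. The Cauchy--Schwarz inequality and the discrete Wirtinger inequality give
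\[
\liminf\mu_k\geq N\sum_{j\in\Z/N\Z}(u_{j+1}-u_j)^2\geq\frac{2N^2}\pi\sin^2\frac\pi N=2\pi\Big(\frac{\sin(\pi/N)}{\pi/N}\Big)^2 .
\]
For fixed $k$, dilate $\Sigma_k$ by a large factor $c$. Then $\mu(0)=\mu_k/c$, whereas \eqref{e:growth} bounds $\mu(m)$ below by a fixed multiple of $c^{-1/2}$ for all $m\in\Z^2\setminus\{0\}$. So $\ell\lambda_1=\mu_k/2$ once $c$ is large, and $\alpha$ is unchanged.
\end{proof}

Small eigenvalues arise instead from large frequencies. One construction serves in all dimensions.

\begin{prop}\label{prop:small}
Fix $b>0$. Over all closed generating hypersurfaces of mean width $b$, the infimum of $b\lambda_1$ is at most $2/\pi^2$ if $n=2$, and is zero if $n\geq3$.
\end{prop}

\begin{proof}
Write $x=(x_1,\tilde x)$ and $\tilde x=(\hat x,x_n)$, with $\hat x\in\R^{n-2}$. For $\varepsilon>0$ let $\Gamma\subset\R^{n-1}$ be the convex hull of the origin and $\{(\hat x,-\varepsilon):|\hat x|\leq1\}$. Consider the convex body
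\[
K=\{(t,\tilde x):|t|\leq1,\ \tilde x\in(1-|t|)\Gamma\}.
\]
Its support function is $\max\{|\nu_1|,g(\tilde\nu)\}$, where $g(\tilde\nu)=|\hat\nu|-\varepsilon\nu_n$. Choose smooth, positively curved convex bodies $K_k\to K$ that are symmetric under $x_1\mapsto-x_1$ (see \cite[Section 3.4]{Sch}). We rescale them slightly so that $\max_{K_k}x_1=1$.

Put $c_k=b/b(K_k)$, and let $j$ be a positive integer. The hypersurface $c_k\partial K_k$ has mean width $b$. By \eqref{e:min} and scaling, its first eigenvalue satisfies
\begin{equation}\label{e:scale}
b\lambda_1\leq\tfrac12b(K_k)\,\mu_{\partial K_k}(a_ke_n),\qquad a_k:=jc_k\to a:=jb/b(K).
\end{equation}
We test \eqref{e:Ray} on $\partial K_k$ with $w=x_1$, whose weighted mean is zero by symmetry. In both integrals we use unnormalized surface measure, denoted $|\cdot|$; on $S^0$ this is counting measure.

Write $\nu=(\sin\vartheta,\omega\cos\vartheta)$ with $\omega\in S^{n-2}$ and $|\vartheta|<\pi/2$. By \eqref{e:Wx}, $0<W\nabla x_1\cdot\nabla x_1=\cos\vartheta\;\partial_\vartheta x_1$. So $t=x_1$ increases from $-1$ to $1$ along each meridian, and the numerator is at most
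\[
\int_{S^{n-2}}\int_{-1}^1e^{2a_kx_n}\,dt\,d\omega .
\]
Here $\tilde x$ is the point that maximizes $\omega\cdot\tilde x$ on the slice $K_k\cap\{x_1=t\}$. For $|t|<1$ the hyperplane $x_1=t$ meets the interior of $K$, so these slices converge to $(1-|t|)\Gamma$. Hence $\limsup_k x_n\leq0$ in all cases, and $x_n\to-\varepsilon(1-|t|)$ if $g(\omega)>0$. The integrands are uniformly bounded, so the upper limit of the numerator is at most
\[
2\,\big|\{\omega\in S^{n-2}:g(\omega)\leq0\}\big|+\frac{|S^{n-2}|}{a\varepsilon}.
\]
If $|\nu_1|>\max\{g(\tilde\nu),0\}$, then $x(\nu)\to\pm e_1$. So the lower limit of the denominator is at least $|\{|\nu_1|>g(\tilde\nu)\}|$. Letting $k\to\infty$ and then $j\to\infty$ in \eqref{e:scale}, we find
\[
\inf b\lambda_1\leq b(K)\,\frac{|\{\omega\in S^{n-2}:g(\omega)\leq0\}|}{|\{\nu\in S^{n-1}:|\nu_1|>g(\tilde\nu)\}|}.
\]
Now let $\varepsilon\to0$. If $n=2$, the numerator equals $1$, the denominator tends to $2\pi$, and $b(K)\to4/\pi$. If $n\geq3$, the numerator is the measure of a shrinking cap, the denominator tends to $|\{|\nu_1|>|\hat\nu|\}|>0$, and $b(K)$ stays bounded.
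\end{proof}

Proposition~\ref{prop:small}, Proposition~\ref{prop:high} and \eqref{e:sphere} together prove Theorem~\ref{thm:3}.

\begin{proof}[Proof of Theorem~\ref{thm:1}(3)]
All values lie in the stated interval, by \eqref{e:main} and $D\leq\ell/2$. The circle attains the right endpoint, and Proposition~\ref{prop:small} gives curves of length $\ell$ whose values approach the left one. Join such a curve to the circle through the support functions $(1-t)h+tr$, $0\leq t\leq1$. Along this path the length is constant and the curvature has a positive lower bound. Each $\mu(m)$ is continuous in $t$, by \eqref{e:Ray}. By \eqref{e:growth}, the minimum in \eqref{e:min} may be restricted to a finite set independent of $t$. Hence $\lambda_1$ is continuous in $t$ and takes all intermediate values.
\end{proof}

\section{Generating curves that are not closed}\label{s:open}

It remains to prove Theorem~\ref{thm:2}(1). For closed curves this is the theorem of \cite{DS}, which also follows from Theorem~\ref{thm:1}. So we assume that $M\subset\C^2$ meets a coordinate axis, and we show that $\lambda_1<\overline R$.

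The origin is not in $M$, since no real hyperplane is $\T^2$-invariant. Near a circle of $M$ lying in $\{z_1=0\}$, invariance shows that $M$ is a graph $\log|z_2|=f(t)$, where $t=|z_1|^2$ and $f$ is smooth. Strict pseudoconvexity gives $\dot f(0)\neq0$. The same holds with the variables exchanged. Thus $M/\T^2$ is a compact interval, and the convex curve $\Sigma$ has two ends, each asymptotic to a ray of direction $-e_1$ or $-e_2$. After exchanging the variables if necessary, $M$ meets $\{z_1=0\}$ and $\phi$ ranges over
\[
I=(0,\pi/2)\qquad\text{or}\qquad I=(-\pi/2,\pi/2).
\]
On an end $x_2=f(e^{2x_1})$ we have
\[
\cos\phi=\nu_1=\frac{2t|\dot f|}{(1+4t^2\dot f^2)^{1/2}},\qquad\kappa=\frac{4t|\dot f+t\ddot f|}{(1+4t^2\dot f^2)^{3/2}} .
\]
Since $t\,dy_1$ is smooth, $\nu$ and $\theta$ extend smoothly to $M$, and $\theta$ does not vanish. The same formulas show that $t$ and $\kappa$ are smooth functions of $\phi$ up to the endpoint, that $t$ vanishes there to first order, and that $\kappa=2\cos\phi+O(\cos^2\phi)$. Ends of direction $-e_2$ are symmetric. So $\kappa'=2$ at the left endpoint of $I$ and $\kappa'=-2$ at the right one.

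The local formulas \eqref{e:Lm} and \eqref{e:R} remain valid off the axes, and the volume form is $d\phi\,dy$. Therefore
\begin{equation}\label{e:Ropen}
\overline R=\frac1{|I|}\Big(2+\frac12\int_I\kappa\,d\phi\Big).
\end{equation}

The smooth function $\bar z_1=z_1^{-1}e^{2x_1}$ belongs to the Fourier mode $m=-e_1$. A CR function in this mode is a multiple of $1/z_1$, which is not square integrable. So $\bar z_1\perp\ker\Box_b$. From \eqref{e:Wx} and \eqref{e:Lm} we compute $\Box_b\bar z_1=\nu_1\bar z_1$, and the Rayleigh quotient of $\bar z_1$ gives
\[
\lambda_1<1 .
\]
If $I=(0,\pi/2)$, then $\overline R>4/\pi>1$ by \eqref{e:Ropen}, and we are done. If $I=(-\pi/2,\pi/2)$, the smooth invariant function $\nu_2=\sin\phi$ has mean zero, so it too is orthogonal to $\ker\Box_b$. Its Rayleigh quotient gives
\[
\lambda_1\leq\frac1\pi\int_I\kappa\cos^2\phi\,d\phi\leq\frac1\pi\int_I\kappa\,d\phi .
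\]
Averaging the last two bounds and using \eqref{e:Ropen}, we conclude that
\[
\lambda_1<\frac12+\frac1{2\pi}\int_I\kappa\,d\phi<\frac2\pi+\frac1{2\pi}\int_I\kappa\,d\phi=\overline R .
\]
This finishes the proof of Theorem~\ref{thm:2}.

\begin{thebibliography}{99}

\bibitem{Bra} T. P. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.

\bibitem{BE} D. M. Burns and C. L. Epstein, \emph{A global invariant for three-dimensional CR-manifolds}, Invent. Math. \textbf{92} (1988), 333--348.

\bibitem{CY} J. S. Case and P. Yang, \emph{The Lichnerowicz--Obata theorem for the Kohn Laplacian in three dimensions}, arXiv:2006.05950.

\bibitem{CCY} S. Chanillo, H.-L. Chiu and P. Yang, \emph{Embeddability for 3-dimensional Cauchy--Riemann manifolds and CR Yamabe invariants}, Duke Math. J. \textbf{161} (2012), 2909--2921.

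\bibitem{DS} G. M. Dall'Ara and D. N. Son, \emph{An upper bound for the first positive eigenvalue of the Kohn Laplacian on Reinhardt real hypersurfaces}, Proc. Amer. Math. Soc. \textbf{151} (2023), 123--133.

\bibitem{Fav} J. Favard, \emph{Probl\`emes d'extremums relatifs aux courbes convexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{46} (1929), 345--369.

\bibitem{Kohn} J. J. Kohn, \emph{The range of the tangential Cauchy--Riemann operator}, Duke Math. J. \textbf{53} (1986), 525--545.

\bibitem{KW} K.-K. Kwong and Y. Wei, \emph{Alexandrov--Fenchel type inequalities with convex weight in space forms}, arXiv:2412.08923.

\bibitem{LMZ} B. Li, Y. Ma and Z. Zhang, \emph{On the spectral gap of Boltzmann measures on the unit sphere}, Statist. Probab. Lett. \textbf{169} (2021).

\bibitem{LLS} S.-Y. Li, G. Lin and D. N. Son, \emph{The sharp upper bounds for the first positive eigenvalue of the Kohn-Laplacian on compact strictly pseudoconvex hypersurfaces}, arXiv:1611.10001.

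\bibitem{LSW} S.-Y. Li, D. N. Son and X. Wang, \emph{A new characterization of the CR sphere and the sharp eigenvalue estimate for the Kohn Laplacian}, Adv. Math. \textbf{281} (2015), 1285--1305.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Tak} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438.

\end{thebibliography}

\end{document}
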